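\documentclass[english,a4paper,abstract=true]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbf M}
\newcommand{\cR}{\mathcal R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Harmonic morphisms and area-minimising cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Clifford system defines a quadratic harmonic morphism $P\colon\R^m\to\R^n$. We prove that for $m>16$ a cone $C\subset\R^n$ minimises mass among real currents if and only if $P^{-1}(C)$ does, and that $P^{-1}(C)$ is then strictly minimising. The co-dimension and the singular set of $C$ are arbitrary, and the bound on $m$ is sharp. In particular every area-minimising hypercone and every calibrated cone pulls back to an area-minimising cone. We also show that a submersion onto a manifold of dimension at least $4$ is a harmonic morphism if and only if it pulls back minimal submanifolds of co-dimension $2$ to minimal submanifolds, without assuming horizontal conformality.
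\end{abstract}

\section{Introduction}

A smooth map $\varphi\colon(M,g)\to(N,h)$ is a \emph{harmonic morphism} if composition with $\varphi$ turns local harmonic functions on $N$ into local harmonic functions on $M$. By a theorem of Fuglede \cite{Fug78} and Ishihara \cite{Ish79} these are exactly the harmonic maps which are weakly horizontally conformal.
\medbreak

It has been known since the work of Baird and Eells \cite{BE81} and of Baird and Gudmundsson \cite{BG92} that such maps also produce minimal submanifolds. This article treats two questions about this mechanism. Does it single out the harmonic morphisms among all submersions? And does it respect the global property of minimising area? Our starting point for both is a paper of Riedler, who answers the first question within the class of horizontally conformal maps:

\begin{theorem}[\cite{Rie26}]\label{thm: rie-1}
A horizontally conformal submersion $\varphi\colon(M,g)\to(N,h)$ is a harmonic morphism if and only if $\varphi^{-1}(B)$ is minimal for every minimal submanifold $B\subset N$ of co-dimension $2$.
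\end{theorem}

We show that, once $\dim(N)\geq4$, horizontal conformality is a consequence and need not be assumed. The statement holds in other co-dimensions too, with the $p$-tension field $\tau_p$ in place of the tension field $\tau=\tau_2$.

\begin{theorem}\label{thm: char}
Let $\varphi\colon(M,g)\to(N,h)$ be any submersion and $1\leq p\leq\dim(N)-2$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ is horizontally conformal and $\tau_p(\varphi)=0$. For $p=2$ this says that $\varphi$ is a harmonic morphism.
\item $\varphi^{-1}(B)$ is minimal for every minimal submanifold $B\subset N$ of co-dimension $p$.
\end{enumerate}
\end{theorem}

The range of $p$ is optimal, since every surjective linear map pulls back points and lines to affine subspaces.
\medbreak

The larger part of the article concerns the second question. Let $A_1,\dots,A_n$, $n\geq2$, be a \emph{Clifford system} on $\R^m$, that is symmetric matrices with $A_iA_j+A_jA_i=2\delta_{ij}\,\mathrm{id}$. Then
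\begin{equation}\label{eq: P}
P\colon\R^m\to\R^n,\qquad P(x)=(\langle x,A_1x\rangle,\dots,\langle x,A_nx\rangle)
\end{equation}
is a harmonic morphism. All quadratic harmonic morphisms are assembled from such maps \cite{OW96,Ou97}. Riedler shows that $P$ pulls back minimal cones to minimal cones, and he obtains area-minimisers from the Simons cones $S_l=\{(u,v)\in\R^l\oplus\R^l\mid|u|=|v|\}$:

\begin{theorem}[\cite{Rie26}]\label{thm: rie-2}
If $m\geq32$ and $n=2l\geq8$, then the quartic hypercone $C^4_{m,l}=P^{-1}(S_l)$ is area-minimising.
\end{theorem}

The strongest extension known to us is due to Cui \cite{Cui26}. He treats a wider class of quartics and proves a transfer theorem for hypercones. If a hypercone is subcalibrated, in the sense of \cite{DPP09}, by a homogeneous potential $H$ with $H\Delta H\geq-\mathrm{const}\cdot|\nabla H|^2$, then under hypotheses on the singular set its pullback is subcalibrated for sufficiently large $m$. In higher co-dimension, the pullbacks of linear subspaces are cones over focal submanifolds of isoparametric foliations \cite{FKM81}, and these were treated by Tang and Zhang \cite{TZ20} using Lawlor's criterion \cite{Law91}. Other minimising cones of co-dimension $2$ are built from Clifford systems in \cite{Cui25}.

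Our main theorem needs no potential and no assumption on the singularities. It holds in every co-dimension, with one bound on $m$ for all cones. We call a cone \emph{area-minimising} if it minimises among integral currents and \emph{mass-minimising} if it does so among real currents, see Definition~\ref{def: min}.

\begin{theorem}\label{thm: main}
Let $P\colon\R^m\to\R^n$ be the harmonic morphism of a Clifford system with $m>16$, and let $C\subset\R^n$ be a cone of co-dimension $p$, $1\leq p\leq n-1$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C$ is mass-minimising.
\item $P^{-1}(C)$ is mass-minimising.
\item $P^{-1}(C)$ is strictly mass-minimising.
\end{enumerate}
\end{theorem}

For hypersurfaces the two notions of minimiser agree, so we obtain:

\begin{corollary}\label{cor: hyper}
Let $m>16$. A hypercone $C\subset\R^n$ is area-minimising if and only if $P^{-1}(C)\subset\R^m$ is area-minimising, and in that case $P^{-1}(C)$ is strictly minimising.
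\end{corollary}

\begin{example}
Let $m>16$. The following cones are area-minimising.
\begin{enumerate}
\item The pullback of any minimising isoparametric hypercone, of any of the minimising algebraic hypercones of \cite{Cui26}, or of any of the minimising hypercones with inhomogeneous links in \cite{Zha26}. The Simons cones give Theorem~\ref{thm: rie-2}.
\item For $n=2l$ and any complex algebraic cone $V\subsetneq\C^l$ of pure positive dimension, the cone
$$\bigl\{x\in\R^m\ \big|\ \bigl(\langle x,A_jx\rangle+i\langle x,A_{l+j}x\rangle\bigr)_{j=1}^l\in V\bigr\}.$$
For $l\geq2$ the map used here is not holomorphic for any orthogonal complex structure on $\R^m$. That would force $A_{l+1}A_1=A_{l+2}A_2$, but $A_1$ anticommutes with the left side and commutes with the right.
\item The pullback of any special Lagrangian, associative, coassociative or Cayley cone \cite{HL82}. For instance each coassociative cone in $\R^7$ gives a minimising cone of co-dimension $3$ in $\R^{32}$.
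\end{enumerate}
Each of these cones may be pulled back again.
\end{example}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm: main} and Corollary~\ref{cor: hyper} fail for $m=16$. The cone $S_4$ is minimising \cite{BDGG69}, but $C^4_{16,4}$, the case left open in \cite{Rie26}, is unstable. We verify this in Proposition~\ref{prop: 16} to show that our bound is sharp. Instability results for quartics of this kind also appear in \cite{Cui26}, and we claim no priority for that proposition.
\item For $p\geq2$ we do not know whether the pullback of a cone that minimises only among integral currents must be area-minimising.
\end{enumerate}
\end{remark}

\subsection*{Structure of the article}
Section~\ref{sec: prelim} fixes notation, and Section~\ref{sec: reduc} contains the proof of Theorem~\ref{thm: char}. In Section~\ref{sec: cones} we construct an operator which lifts homogeneous calibrations along $P$, deduce Theorem~\ref{thm: main}, and discuss $m=16$. Appendix~\ref{app: exist} supplies the minimal submanifolds with prescribed $2$-jet that are used in Section~\ref{sec: reduc}.

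\section{Preliminaries}\label{sec: prelim}

Our general references are \cite{BW03} for harmonic morphisms and \cite{Fed69} for currents. Submanifolds are not required to be closed or complete.

\begin{defn}
Let $\varphi\colon(M,g)\to(N,h)$ be a submersion.
\begin{enumerate}
\item $\varphi$ is \emph{horizontally conformal} if at each point $d\varphi$ restricts to a multiple of an isometry on $\ker(d\varphi)^\perp$.
\item Its \emph{tension field} is $\tau(\varphi)=\Tr\nabla d\varphi$, and its \emph{$p$-tension field} is
$$\tau_p(\varphi)=|d\varphi|^{p-2}\bigl(\tau(\varphi)+(p-2)\,d\varphi(\nabla\ln|d\varphi|)\bigr).$$
\end{enumerate}
\end{defn}

\begin{theorem}[{\cite[Section 3]{Rie26}}, cf.\ \cite{BG92}]\label{thm: rie-reduc}
Let $\varphi\colon(M,g)\to(N,h)$ be a horizontally conformal submersion and $B\subset N$ a minimal submanifold of co-dimension $p$. Then $\varphi^{-1}(B)$ is minimal if and only if $\tau_p(\varphi)(x)\in T_{\varphi(x)}B$ for all $x\in\varphi^{-1}(B)$.
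\end{theorem}

Pullbacks preserve co-dimension, so we use the Hodge star to identify $(n-p)$-forms on $\R^n$ with $p$-vector fields. Closed forms then correspond to fields $\xi$ for which
$$\dv\xi=\sum_i\iota_{e_i}\partial_i\xi$$
vanishes, and $\dv\circ\dv=0$. Here $\iota_v$ is the adjoint of $v\wedge\cdot\,$. The comass of a form corresponds to
$$\|\xi\|=\max\{\langle\xi,z_1\wedge\dots\wedge z_p\rangle\mid z_1,\dots,z_p\text{ orthonormal}\}.$$
Euclidean norms are written $|\cdot|$. A linear map $L$ acts on multivectors factor by factor, so that $\iota_zL\xi=L\iota_{L^Tz}\xi$. For a function $f$ and a vector field $X$ the product rule gives
\begin{equation}\label{eq: product}
\dv(f\xi)=f\dv\xi+\iota_{\nabla f}\xi,\qquad \dv(X\wedge\xi)=(\dv X)\,\xi+\mathcal L_X\xi-X\wedge\dv\xi.
\end{equation}
We call $\xi$ \emph{homogeneous} if $\xi(ry)=\xi(y)$ for all $r>0$. For a homogeneous $p$-vector field $\xi$ and the position field $y$ of $\R^n$ one has $\mathcal L_y\xi=-p\,\xi$, hence
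\begin{equation}\label{eq: radial}
\dv(f\,y\wedge\xi)=\bigl(\langle y,\nabla f\rangle+(n-p)f\bigr)\,\xi-y\wedge(f\dv\xi+\iota_{\nabla f}\xi).
\end{equation}

\begin{defn}\label{def: min}
A \emph{cone} of co-dimension $p$ in $\R^n$ is a non-zero, dilation invariant, locally integral $(n-p)$-current $C$ with $\partial C=0$. We write $\mu_C$ for its mass measure, $\nu_C$ for its unit normal $p$-vector, and $C_R$ for its restriction to the open ball $\B_R$ about $0$. A \emph{competitor} for $C_R$ is a compactly supported real current $T$ of finite mass with $\partial T=\partial C_R$. The cone is
\begin{enumerate}
\item \emph{mass-minimising} if $\M(T)\geq\M(C_R)$ for all $R$ and all competitors $T$;
\item \emph{area-minimising} if this holds for all integral competitors;
\item \emph{strictly mass-minimising} if it is mass-minimising and there is $\Theta>0$ so that $\M(T)\geq\M(C_R)+\Theta$ for all $R>1$ and all competitors with $\spt T\cap\B_1=\emptyset$.
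\end{enumerate}
\end{defn}

\begin{remark}\label{rem: cones}
\begin{enumerate}
\item Point 3 is a rescaled form of the condition of Hardt and Simon \cite{HS85}, with real competitors admitted.
\item The position vector is tangent to a cone, so $\iota_y\nu_C(y)=0$ for $\mu_C$-almost every $y$.
\item An area-minimising hypercone is mass-minimising \cite{Fed74}. Indeed, after enlarging $R$ we may write $C=Du$ and $T-C_R=Dv$, where $u\in BV_{\mathrm{loc}}$ is integer valued and $v\in BV$ has compact support in $\B_R$. The coarea formula then gives
$$\M(T)=|D(u+v)|(\B_R)=\int_0^1\bigl|D\lfloor u+v+t\rfloor\bigr|(\B_R)\,dt\geq\M(C_R).$$
Thus Corollary~\ref{cor: hyper} is the case $p=1$ of Theorem~\ref{thm: main}.
\end{enumerate}
\end{remark}

\section{A converse to the reduction theorems}\label{sec: reduc}

For a general submersion the mean curvature of $\varphi^{-1}(B)$ involves the whole second fundamental form $\II_B$, and not only its trace. We exploit this by varying $\II_B$ while keeping the tangent space fixed.

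\begin{lemma}\label{lemma: II}
Let $\varphi\colon(M,g)\to(N,h)$ be a submersion and $B\subset N$ a submanifold with $\varphi^{-1}(B)$ minimal. If $(e_i)$ is an orthonormal basis of $T_x\varphi^{-1}(B)$, then
\begin{equation}\label{eq: II}
\sum_i\II_B(d\varphi\,e_i,d\varphi\,e_i)=\sum_i\bigl(\nabla d\varphi(e_i,e_i)\bigr)^\perp,
\end{equation}
where $\perp$ denotes the component normal to $B$.
\end{lemma}
\begin{proof}
For $X$ tangent to $\varphi^{-1}(B)$, the normal component of $\nabla d\varphi(X,X)=\nabla_X(d\varphi\,X)-d\varphi(\nabla_XX)$ equals $\II_B(d\varphi\,X,d\varphi\,X)-(d\varphi\,\II_{\varphi^{-1}(B)}(X,X))^\perp$. Now take the trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: char}]
Theorem~\ref{thm: rie-reduc} shows that (i) implies (ii). Assume (ii), fix $x\in M$, and let $V\subset T_{\varphi(x)}N$ be a subspace of dimension $k=\dim(N)-p\geq2$. By Theorem~\ref{thm: jet}, every trace-free symmetric bilinear map $\beta\colon V\times V\to V^\perp$ is the second fundamental form of a minimal submanifold tangent to $V$ at $\varphi(x)$. The right side of \eqref{eq: II} depends only on $x$ and $V$, and the choice $\beta=0$ shows that it vanishes. Hence the left side vanishes for every $\beta$.

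Choose an orthonormal basis $v_1,\dots,v_k$ of $V$ whose horizontal lifts $v_1^*,\dots,v_k^*\in T_xM$ are mutually orthogonal. This is possible by the spectral theorem. The vectors $v_i^*/|v_i^*|$ and an orthonormal basis of $\ker d\varphi$ together form an orthonormal basis of $d\varphi^{-1}(V)$, so that
$$\sum_{i=1}^k|v_i^*|^{-2}\,\beta(v_i,v_i)=0\qquad\text{for all trace-free }\beta.$$
As $V^\perp\neq0$, the numbers $|v_i^*|$ agree. Thus $|v^*|/|v|$ is constant on $V\setminus\{0\}$. Any two vectors lie in a common subspace of dimension $k$, so $\varphi$ is horizontally conformal at $x$.

Since $x$ was arbitrary, Theorem~\ref{thm: rie-reduc} now applies. It shows that $\tau_p(\varphi)(x)$ lies in every subspace $V$ of co-dimension $p$, and so is zero.
\end{proof}

\section{Area-minimising cones of $\R^m$}\label{sec: cones}

The proof of Theorem~\ref{thm: main} has two parts. In Section~\ref{sec: calib} we show that every mass-minimising cone is calibrated, up to an arbitrarily small error, by homogeneous fields that are smooth away from the origin. We know nothing about these fields beyond their divergence and their comass. In Section~\ref{sec: lift} we therefore construct a single pointwise linear operator that lifts \emph{all} homogeneous divergence-free fields from $\R^n$ to $\R^m$ without increasing comass.

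Throughout, $P$ is the map \eqref{eq: P} and $1\leq p\leq n-1$.

\subsection{Quadratic harmonic morphisms}

A Clifford system with $n$ members exists on $\R^m$ exactly when $m$ is a multiple of the number $\underline m(n)$ given by \cite{FKM81}
\begin{equation}\label{eq: table}
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&n+8\\\hline
\underline m(n)&2&4&8&8&16&16&16&16&16\,\underline m(n)
\end{array}
\end{equation}
Let $Z=P^{-1}(\{0\})$ and $\Omega=\R^m\setminus Z$. For $v\in\R^n$ put $A_v=\sum_iv_iA_i$, and for $x\neq0$ let
$$G=G_x\colon\R^n\to\R^m,\qquad Gv=\frac{A_vx}{|x|}.$$
By the Clifford relations $G$ is an isometric embedding, and $dP_x=2|x|\,G^T$. So $P$ is a submersion away from $0$, and $Z\setminus\{0\}$ is empty or a submanifold of co-dimension $n$. On $\Omega$ we set
$$\theta=\frac{P}{|P|},\qquad s=\frac{|P|}{|x|^2}.$$
We also write $\theta$ for the field $y/|y|$ on $\R^n\setminus\{0\}$. At points with $|x|=1$ we have
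\begin{equation}\label{eq: s}
G^Tx=s\theta,\qquad\nabla s=2(G\theta-sx),\qquad G^T\nabla s=2(1-s^2)\theta.
\end{equation}
In particular $0<s\leq1$.

Let $C\subset\R^n$ be a cone of co-dimension $p$. In local coordinates on $\R^m\setminus\{0\}$ in which $P$ is a projection, the pullback $\wC=P^{-1}(C)$ is by definition the current $\R^{m-n}\times C$, oriented so that
$$\nu_{\wC}(x)=G\,\nu_C(P(x)).$$
It is dilation invariant and has no boundary in $\R^m\setminus\{0\}$. Its mass in $\B_r$ is a multiple of $r^{m-p}$, so for $m-p\geq2$ it has no boundary at $0$ either, and it is a cone. Pre-images of $\mu_C$-null sets are $\mu_{\wC}$-null. In particular $\mu_{\wC}(Z)=0$.

For a $q$-vector field $\eta$ on $\R^n\setminus\{0\}$ let $\widehat\eta(x)=G\,\eta(P(x))$. For $|x|=1$ define
$$U_{ij}=(\mathrm{id}-GG^T)A_iA_jx,\qquad\cR(\eta)=2\sum_{i<j}U_{ij}\wedge G\,\iota_{e_j}\iota_{e_i}\eta.$$
The term $\cR$ comes from the non-integrability of the horizontal distribution of $P$. It vanishes for $q=1$.

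\begin{lemma}\label{lemma: div}
At points $x\in\Omega$ with $|x|=1$ one has
$$\dv\widehat\eta=2\,\widehat{\dv\eta}+(q-2)\,s\,\widehat{\iota_\theta\eta}-\cR(\eta).$$
\end{lemma}
\begin{proof}
Let $X_i=A_ix$, so that $\widehat\eta=|x|^{-q}\sum_I(\eta_I\circ P)\,X_{i_1}\wedge\dots\wedge X_{i_q}$. Differentiating the coefficients $\eta_I\circ P$ contributes $2\,\widehat{\dv\eta}$. By \eqref{eq: s}, differentiating $|x|^{-q}$ contributes $-qs\,\widehat{\iota_\theta\eta}$.

The $A_i$ are trace-free, so $\dv X_i=0$. Further $[X_i,X_j]=-2A_iA_jx$ for $i\neq j$. By \eqref{eq: product} and induction on $q$, the remaining contribution is
$$-2\sum_{i<j}A_iA_jx\wedge G\,\iota_{e_j}\iota_{e_i}\eta.$$
A product of three distinct $A_i$ is skew-symmetric, and therefore $A_iA_jx=G(P_je_i-P_ie_j)+U_{ij}$ for $i\neq j$. The lemma now follows from
\[
\sum_{i<j}(P_je_i-P_ie_j)\wedge\iota_{e_j}\iota_{e_i}\eta=-\sum_ie_i\wedge\iota_{e_i}\iota_{P}\,\eta=-(q-1)\,s\,\iota_\theta\eta.\qedhere
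\]
\end{proof}

\subsection{The method of calibrations}\label{sec: calib}

The duality between real mass-minimisers and calibrations is due to Federer \cite{Fed74}. We need a dilation invariant version, and we include a proof.

\begin{proposition}\label{prop: dual}
Let $C\subset\R^n$ be a mass-minimising cone of co-dimension $p$. There are smooth homogeneous $p$-vector fields $\xi_j$ on $\R^n\setminus\{0\}$ with $\dv\xi_j=0$ and $\|\xi_j\|\leq1$, such that $\langle\xi_j,\nu_C\rangle\to1$ holds $\mu_C$-almost everywhere.
\end{proposition}
\begin{proof}
In this proof we work with forms of degree $k=n-p$. Let $E$ be the space of continuous maps $S^{n-1}\to\Lambda^k(\R^n)^*$, normed by the supremum of the comass. Let $E_0\subset E$ consist of the restrictions of those smooth closed forms on $\R^n\setminus\{0\}$ whose coefficients are homogeneous of degree $0$. For a form $\omega$ on $\R^n$ define $\omega_r\in E$ by $\omega_r(\theta)=\omega(r\theta)$. Since $C$ is a cone there is $\gamma\in E^*$ with
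$$C(\omega)=\int_0^\infty\gamma(\omega_r)\,r^k\,\frac{dr}r,\qquad\M(C_R)=\frac{R^k}k\|\gamma\|.$$
By the Hahn--Banach theorem $\gamma|_{E_0}$ has an extension $\gamma'\in E^*$ of the same norm. It suffices to show $\|\gamma'\|\geq\|\gamma\|$. For then there are $\omega_j\in E_0$ of norm at most $1$ with $\gamma(\omega_j)\to\|\gamma\|$, and the fields dual to a subsequence have the required properties.

Put $\lambda=\gamma'-\gamma$, so that $\lambda$ vanishes on $E_0$. Define $\Pi\colon E\to E$ by $\Pi\alpha=\iota_\theta(dr\wedge\alpha)$. At each point this is the pullback by the orthogonal projection to $\theta^\perp$, so $\|\Pi\|\leq1$.

Let $\omega$ be a smooth closed form on $\R^n$ and $\overline\omega(y)=\omega(y/|y|)$. Along $S^{n-1}$ we have $d\overline\omega=-dr\wedge\partial_r\omega$, where $\partial_r$ acts on the coefficients. Cartan's formula gives
$$d(\iota_y\overline\omega)=k\,\omega+\Pi\,\partial_r\omega\qquad\text{along }S^{n-1},$$
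and the left side belongs to $E_0$. Applying this to the closed forms $y\mapsto\omega(ry)$ we find
$$k\,\lambda(\omega_r)+r\frac d{dr}\lambda(\Pi\omega_r)=0.$$
Hence for $R>1$ the current
$$X(\omega)=\int_1^R\lambda(\omega_r)\,\frac{dr}r+\frac1k\lambda(\Pi\omega_R-\Pi\omega_1)$$
vanishes on closed forms, and $C_R+X$ is a competitor for $C_R$. For $r\geq1$ the functional $r^k\gamma+\lambda=(r^k-1)\gamma+\gamma'$ has norm at most $r^k\|\gamma\|-(\|\gamma\|-\|\gamma'\|)$. Therefore
$$\M(C_R)\leq\M(C_R+X)\leq\M(C_R)-(\|\gamma\|-\|\gamma'\|)\ln R+\frac2k\|\lambda\|.$$
Letting $R\to\infty$ gives $\|\gamma'\|\geq\|\gamma\|$.
\end{proof}

The lifted fields will be singular along $Z$. A standard mollification argument shows that this does no harm.

\begin{lemma}\label{lemma: compare}
Let $\wC=P^{-1}(C)$ and let $T$ be a competitor for $\wC_R$. Let $Y$ be a smooth bounded $p$-vector field on $\Omega$ with $\dv Y=0$, and suppose $\|Y\|\leq1$ at all points of $\Omega$ in some neighbourhood of $\spt T$. Then
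$$\M(T)\geq\int_{\B_R}\langle Y,\nu_{\wC}\rangle\,d\mu_{\wC}.$$
\end{lemma}
\begin{proof}
The closed set $Z$ has vanishing $(m-1)$-dimensional Hausdorff measure. Its compact subsets can therefore be cut off by functions of arbitrarily small $W^{1,1}$-norm. As $Y$ is bounded, $\dv Y=0$ holds on $\R^m$ in the sense of distributions. The mollifications $Y_\epsilon$ are then divergence-free, and for small $\epsilon$ they have comass at most $1$ on $\spt T$. By the Poincar\'e lemma $\M(T)\geq T(Y_\epsilon)=\wC_R(Y_\epsilon)$. Finally $Y_\epsilon\to Y$ boundedly and pointwise on $\Omega$, and $\mu_{\wC}(Z)=0$.
\end{proof}

\subsection{Lifting calibrations}\label{sec: lift}

The obvious lift $\widehat\xi$ has the same comass as $\xi$, but by Lemma~\ref{lemma: div} it is in general not divergence-free. We first shrink it in the direction $\theta$, which does not change its value on the normal space of any cone. We then use the room gained to correct the divergence. As in Lawlor's work \cite{Law91}, closedness is achieved by writing down a primitive.

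For $x\in\Omega$ put
$$a=1-\tfrac12s^2,$$
and let $D\colon\R^n\to\R^n$ be the linear map with $D\theta=a\theta$ that is the identity on $\theta^\perp$. Given a smooth homogeneous $p$-vector field $\xi$ on $\R^n\setminus\{0\}$ with $\dv\xi=0$, define on $\Omega$
\begin{equation}\label{eq: lift}
W=GD\,(\xi\circ P),\qquad\Xi=\frac1{m-p}\dv(x\wedge W).
\end{equation}
Both fields are smooth and homogeneous, and $\dv\Xi=0$. The next lemma shows that no derivatives of $\xi$ enter $\Xi$.

\begin{lemma}\label{lemma: Xi}
At points $x\in\Omega$ with $|x|=1$ one has
\begin{gather}
\dv W=-(m-p)\,b_0\,G\iota_\theta\xi-\cR(D\xi),\label{eq: divW}\\
\Xi=GD\xi+x\wedge\bigl(b_0\,G\iota_\theta\xi+t_0\,\cR(D\xi)\bigr),\label{eq: Xi}
\end{gather}
where
$$b_0=\frac{s}{m-p}\bigl(n-p+2(1-s^2)-(p-2)a\bigr),\qquad t_0=\frac1{m-p}.$$
\end{lemma}
\begin{proof}
Let $\eta=\iota_\theta\xi$, so that $\iota_\theta\eta=0$. The derivative of $\theta=\nabla|y|$ is symmetric, hence $\dv\eta=-\iota_\theta\dv\xi=0$. Equation~\eqref{eq: radial}, applied to the $(p-1)$-vector field $\eta$ with $f=|y|^{-1}$, gives $\dv(\theta\wedge\eta)=(n-p)\,\eta/|y|$.

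Now $W=\widehat\xi-\frac12s^2\,\widehat{\theta\wedge\eta}$. By Lemma~\ref{lemma: div} and \eqref{eq: s},
$$\dv W=(p-2)s\,\widehat\eta-\cR(\xi)-\frac{s^2}2\Bigl(\frac{2(n-p)}s\,\widehat\eta+(p-2)s\,\widehat\eta-\cR(\theta\wedge\eta)\Bigr)-2s(1-s^2)\,\widehat\eta.$$
This is \eqref{eq: divW}. Equation~\eqref{eq: radial} on $\R^m$ gives $\Xi=W-\frac1{m-p}\,x\wedge\dv W$, which is \eqref{eq: Xi}.
\end{proof}

The key estimate is the following piece of linear algebra. We put
$$K=2\Bigl\lfloor\frac{n-p+2}2\Bigr\rfloor\sqrt{p-1},\qquad w=1-a^2(1-s^2)>0.$$

\begin{lemma}\label{lemma: comass}
Let $x\in\Omega$ with $|x|=1$, and let $b,t\in\R$ satisfy
\begin{equation}\label{eq: condition}
\frac{(as+b)^2}{w}+t^2K^2\leq1.
\end{equation}
Then for every $\xi\in\Lambda^p\R^n$ with $\|\xi\|\leq1$ the $p$-vector
$$Y=GD\xi+x\wedge\bigl(b\,G\iota_\theta\xi+t\,\cR(D\xi)\bigr)$$
satisfies $\|Y\|\leq1$.
\end{lemma}
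\begin{proof}
Define $L\colon\R^n\to\R^m$ by $Lv=GDv+b\langle v,\theta\rangle x$. Then $Y=L\xi+t\,x\wedge\cR(D\xi)$. Every $p$-plane in $\R^m$ has an orthonormal basis $z_0,\dots,z_{p-1}$ with $z_1,\dots,z_{p-1}\perp x$. After rotating these last $p-1$ vectors we may assume that their images $L^Tz_l=DG^Tz_l$ are mutually orthogonal. Let $\sigma_l\in[0,1]$ be the lengths of these images, and put $J=\sigma_1\cdots\sigma_{p-1}$ and $\zeta=z_1\wedge\dots\wedge z_{p-1}$. Then
\begin{equation}\label{eq: split}
|\langle Y,z_0\wedge\zeta\rangle|\leq|L^Tz_0|\,J+|t|\,|\langle x,z_0\rangle|\,|\langle\cR(D\xi),\zeta\rangle|.
\end{equation}
We claim that
\begin{equation}\label{eq: claim}
|\langle\cR(D\xi),\zeta\rangle|\leq K\sqrt{1-J^2}.
\end{equation}
\textbf{Proof of claim.} For $p=1$ both sides vanish, so let $p\geq2$. Write $\zeta_l$ for $\zeta$ with the factor $z_l$ omitted, and set
$$u_l=(\mathrm{id}-GG^T)z_l,\qquad\omega_l=\sum_{i<j}\langle A_iA_jx,u_l\rangle\,e_i\wedge e_j.$$
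Then $|u_l|^2=1-|G^Tz_l|^2\leq1-\sigma_l^2$. Expanding the definition of $\cR$ gives
$$\langle\cR(D\xi),\zeta\rangle=2\sum_{l=1}^{p-1}(-1)^{l-1}\bigl\langle\xi,D(\omega_l\wedge G^T\zeta_l)\bigr\rangle.$$
Consider a summand with $G^T\zeta_l\neq0$. Let $V\subset\R^n$ be the orthogonal complement of the $p-2$ factors of $G^T\zeta_l$, so that $\dim V=n-p+2$. The summand is unchanged if $\omega_l$ is replaced by its projection to $\Lambda^2V$. In normal form this projection is $\sum_ic_i\,v_i\wedge v_i'$, with $\lfloor\frac12\dim V\rfloor$ terms and orthonormal vectors $v_i,v_i'$. Here
$$|c_i|=|\langle\omega_l,v_i\wedge v_i'\rangle|=|\langle A_{v_i}A_{v_i'}x,u_l\rangle|\leq|u_l|.$$
Each $D(v_i\wedge v_i'\wedge G^T\zeta_l)$ is a simple $p$-vector of length at most $\prod_{j\neq l}\sigma_j$. Consequently
$$|\langle\cR(D\xi),\zeta\rangle|\leq2\Bigl\lfloor\frac{n-p+2}2\Bigr\rfloor\sum_{l=1}^{p-1}\sqrt{1-\sigma_l^2}\,\prod_{j\neq l}\sigma_j.$$
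The claim follows from the Cauchy--Schwarz inequality and the telescoping sum
$$\sum_l(1-\sigma_l^2)\prod_{j\neq l}\sigma_j^2\leq\sum_l(1-\sigma_l^2)\prod_{j<l}\sigma_j^2=1-J^2.$$

We return to the lemma. Let $\alpha=|\langle x,z_0\rangle|$. By \eqref{eq: split}, \eqref{eq: claim} and Cauchy--Schwarz,
\begin{equation}\label{eq: CS}
\langle Y,z_0\wedge\zeta\rangle^2\leq|L^Tz_0|^2+t^2K^2\alpha^2.
\end{equation}
By \eqref{eq: s}, the subspace $G(\theta^\perp)$ and the vectors $x$ and $G\theta-sx$ are mutually orthogonal, and $|G\theta-sx|^2=1-s^2$. Let $\beta$ be the length of the projection of $z_0$ to the span of $G\theta-sx$. We have $L=G$ on $\theta^\perp$, and $L\theta=a(G\theta-sx)+cx$ with $c=as+b$. Thus
$$|L^Tz_0|^2\leq1-\alpha^2-\beta^2+\bigl(\sqrt{1-w}\,\beta+|c|\,\alpha\bigr)^2\leq1-\alpha^2+\frac{c^2}w\,\alpha^2,$$
where the last step is Cauchy--Schwarz with the unit vector $(\sqrt{1-w},\sqrt w)$. By \eqref{eq: condition} the right side of \eqref{eq: CS} is at most $1$.
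\end{proof}

The bound on $m$ enters when we check \eqref{eq: condition} for the field $\Xi$.

\begin{lemma}\label{lemma: numbers}
Let $m>16$. Then $m\geq2n$, and for $(b,t)=(b_0,t_0)$ the inequality \eqref{eq: condition} holds strictly for all $s\in(0,1]$.
\end{lemma}
\begin{proof}
By \eqref{eq: table} we are in one of the following cases:
$$n\leq3,\ m\geq18;\qquad n\leq5,\ m\geq24;\qquad n\leq10,\ m\geq32;\qquad n\geq11,\ m\geq\tfrac12n^2.$$
For the last case one checks $\underline m(n)\geq\frac12n^2$ for $11\leq n\leq18$ and uses $(n+8)^2\leq16n^2$. In all cases $m\geq2n$. Put $Q=m+n-3p+4>0$. We first show
\begin{equation}\label{eq: F}
F:=2(m-p)^2-Q^2-2K^2\geq0.
\end{equation}
For fixed $p$ the quantity $F$ decreases in $n$. It increases in $m$, since $\partial_mF=2(m-n+p-4)>0$. So the first three cases follow from these values of $F$:
$$\begin{array}{c|ccccccccc}
(m,n)&p=1&2&3&4&5&6&7&8&9\\\hline
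(18,3)&94&143\\
(24,5)&158&207&242&335\\
(32,10)&73&0&57&28&209&208&433&444&633
\end{array}$$
For $n\geq11$ write $F=(m-n+p-4)^2-2(n-2p+4)^2-2K^2$. We have
$$m-n+p-4\geq\tfrac13n^2,\qquad|n-2p+4|\leq n+2,\qquad K^2\leq(p-1)(n-p+2)^2\leq\tfrac4{27}(n+1)^3.$$
The first term of $F$ thus exceeds $n^3$, while each subtracted term is at most $\frac12n^3$. This proves \eqref{eq: F}.

Inserting the definitions of $a$, $b_0$ and $w$ gives
$$as+b_0=\frac{Q\,s\,(1-\kappa s^2)}{m-p}\quad\text{with }\kappa=\frac{m-2p+6}{2Q},\qquad w=2s^2\Bigl(1-\frac58s^2+\frac18s^4\Bigr).$$
From $m\geq2n$ and $p<n$ we get $\frac13\leq\kappa\leq1$. For $0<s\leq1$ it follows that
$$(1-\kappa s^2)^2\leq1-\frac23s^2+\frac19s^4<1-\frac58s^2+\frac18s^4.$$
Together with \eqref{eq: F} this yields
\[
\frac{(as+b_0)^2}w+t_0^2K^2<\frac{Q^2+2K^2}{2(m-p)^2}\leq1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

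Let $m>16$ and $\wC=P^{-1}(C)$. We first note that $Z\neq\{0\}$. The eigenspaces $E_\pm$ of $A_n$ are interchanged by $A_1,\dots,A_{n-1}$ and have dimension $\frac m2\geq n$. We may therefore pick unit vectors $x_\pm\in E_\pm$ with $x_-\perp A_ix_+$ for all $i<n$, and then $P(x_++x_-)=0$.

\begin{lemma}\label{lemma: up}
If $C$ is mass-minimising then so is $\wC$.
\end{lemma}
\begin{proof}
Take $\xi_j$ from Proposition~\ref{prop: dual}, and define $W_j$ and $\Xi_j$ by \eqref{eq: lift}. Then $\dv\Xi_j=0$. Lemmas~\ref{lemma: Xi}, \ref{lemma: comass} and \ref{lemma: numbers} give $\|\Xi_j\|\leq1$ on $\Omega$.

Since $\iota_\theta\nu_C=0$, we have $D\nu_C=\nu_C$ and, by \eqref{eq: s}, also $\iota_x\nu_{\wC}=0$. So $\mu_{\wC}$-almost everywhere
\begin{equation}\label{eq: value}
\langle\Xi_j,\nu_{\wC}\rangle=\langle W_j,\nu_{\wC}\rangle=\langle\xi_j,\nu_C\rangle\circ P\longrightarrow1.
\end{equation}
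By Lemma~\ref{lemma: compare} and dominated convergence, $\M(T)\geq\M(\wC_R)$ for every competitor $T$.
\end{proof}

\begin{lemma}\label{lemma: strict}
If $C$ is mass-minimising then $\wC$ is strictly mass-minimising.
\end{lemma}
\begin{proof}
The points of $Z\setminus\{0\}$ lie in $\spt\wC$, and $\mu_{\wC}(Z)=0$. Hence the set $\{0<s<1\}$ has positive $\mu_{\wC}$-measure. Choose $\chi\in C_c^\infty((0,1))$ with $\chi\geq0$ so that $\chi(s)$ is positive on a set of positive $\mu_{\wC}$-measure. Let $\psi$ be smooth and non-decreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $\delta>0$ put
$$f=\delta\,\psi(|x|)\,|x|^{p-m}\chi(s),\qquad Y_j=\Xi_j+\dv(f\,x\wedge W_j).$$
Then $\dv Y_j=0$, and by \eqref{eq: radial}
$$Y_j=\Xi_j+\delta\,\psi'(|x|)\,|x|^{1+p-m}\chi(s)\,W_j-x\wedge(f\dv W_j+\iota_{\nabla f}W_j).$$
We have $|f|+|x||\nabla f|=O(\delta)$ uniformly on $\Omega$. By \eqref{eq: s} the vector $G^T\nabla f$ is a multiple of $\theta$, so $\iota_{\nabla f}W_j=a\langle G^T\nabla f,\theta\rangle\,G\iota_\theta\xi_j$.

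Together with \eqref{eq: divW} this shows that $Y_j$ is bounded. It also shows that for $|x|\geq\frac12$ the $p$-vector $Y_j(x)$ has the form treated in Lemma~\ref{lemma: comass} at the point $x/|x|$. The coefficients $(b,t)$ do not depend on $j$. They equal $(b_0,t_0)$ if $s\notin\spt\chi$, and differ from $(b_0,t_0)$ by $O(\delta)$ otherwise. The inequality of Lemma~\ref{lemma: numbers} is strict and $\spt\chi$ is compact, so we can fix $\delta>0$ with $\|Y_j\|\leq1$ on $\Omega\setminus\B_{1/2}$ for all $j$.

Let $R>1$ and let $T$ be a competitor for $\wC_R$ with $\spt T\cap\B_1=\emptyset$. Apply Lemma~\ref{lemma: compare} to $Y_j$, use $\iota_x\nu_{\wC}=0$ and \eqref{eq: value}, and let $j\to\infty$. The result is
$$\M(T)\geq\M(\wC_R)+\delta\int\psi'(|x|)\,|x|^{1+p-m}\chi(s)\,d\mu_{\wC}.$$
The last term is positive and does not depend on $R$ or $T$.
\end{proof}

The converse is the usual blow-up argument.

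\begin{lemma}\label{lemma: down}
If $\wC$ is mass-minimising then so is $C$.
\end{lemma}
\begin{proof}
Suppose $T$ is a competitor for $C_R$ with $\M(T)<\M(C_R)$. Write $T-C_R=\partial X$, where $X$ is the cone over the cycle $T-C_R$. Let $I\subset\R^{m-n}$ be a cube of side length $\ell$. With the appropriate sign, $I\times T\pm\partial I\times X$ has the same boundary as $I\times C_R$. Its mass is at most $\ell^{m-n}\M(T)+O(\ell^{m-n-1})$. Fix $\ell$ so large that this is less than $\M(I\times C_R)$. The ratio of the two masses is unchanged by dilations.

Take $x_0\in Z$ with $|x_0|=\frac12$, and let $\pi$ be the orthogonal projection to $\ker dP_{x_0}\cong\R^{m-n}$. Near $x_0$ the chart $x\mapsto(\pi(x-x_0),P(x))$ carries $\wC$ to $\R^{m-n}\times C$, and its differential at $x_0$ is an isometry. We shrink the two currents above sufficiently and transport them back by this chart. This replaces a bounded piece of $\wC$ by a current with the same boundary and smaller mass, which is a contradiction.
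\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Lemmas~\ref{lemma: up} and \ref{lemma: strict} show that (i) implies (iii). By definition (iii) implies (ii), and by Lemma~\ref{lemma: down} (ii) implies (i).
\end{proof}

\subsection{The case $m=16$}

We finish by showing that the bound on $m$ cannot be lowered. The argument separates variables in the second variation, as in Simons' paper \cite{Sim68}.

\begin{proposition}\label{prop: 16}
For $m=16$ and $n=8$ the cone $C^4_{16,4}=P^{-1}(S_4)$ is unstable, and hence not area-minimising.
\end{proposition}
\begin{proof}
Let $\Sigma=P^{-1}(S_4)\cap\Omega$ and $x\in\Sigma$ with $|x|=1$. Let $d$ be the signed distance to $S_4$ and $\nu=\nabla d(P(x))$. Then $N=A_\nu x$ is a unit normal of $\Sigma$. Up to sign, $\II_\Sigma$ is the restriction to $N^\perp$ of
$$\tfrac12\nabla^2(d\circ P)=2\,G(\nabla^2d)G^T+A_\nu.$$
The first summand annihilates $N$ and is trace-free. Since $|\nabla^2d|^2=6/|y|^2$ on $S_4$, its squared norm is $24s^{-2}$. As $A_\nu N=x\perp N$, the restriction of $A_\nu$ to $N^\perp$ is trace-free with squared norm $m-2=14$. The two summands are orthogonal, because $\langle A_\nu Gv,Gv\rangle=-|v|^2\langle P(x),\nu\rangle=0$ for $v\perp\nu$. So $\Sigma$ is minimal and $|\II_\Sigma|^2=24s^{-2}+14$ at $x$.

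Next, $\Delta|P|=28s^{-1}$ and $\nabla^2|P|(N,N)=4s^{-1}-2s$, so that $\Delta_\Sigma|P|=24s^{-1}+2s$. Using $|P|=|x|^2s$, $\Delta_\Sigma|x|^2=30$ and \eqref{eq: s}, we obtain at $x$
$$\Delta_\Sigma s=24s^{-1}-28s,\qquad|\nabla^\Sigma s|^2=4(1-s^2).$$
By homogeneity it follows that on all of $\Sigma$
$$(\Delta_\Sigma+|\II_\Sigma|^2)\,s^{-2}=46\,|x|^{-2}s^{-2}.$$
For $u\in C_c^\infty(\Sigma)$ the second variation of area in the direction $s^{-2}uN$ therefore equals
$$\int_\Sigma s^{-4}\bigl(|\nabla u|^2-46\,|x|^{-2}u^2\bigr).$$
Take $u=\phi(|x|)\chi(s/\epsilon)$, where $\phi\in C_c^\infty((0,\infty))$ and $\chi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Near $Z\setminus\{0\}$ the cone is locally diffeomorphic to $\R^8\times S_4$, so $\{s<\epsilon\}$ has volume $O(\epsilon^7)$ in the link. Thus $s^{-4}$ is integrable on the link, and the derivative of the cut-off contributes $O(\epsilon)$. As $\epsilon\to0$ the second variation tends to a positive multiple of
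$$\int_0^\infty\bigl(\phi'(r)^2-46\,r^{-2}\phi(r)^2\bigr)\,r^{14}\,dr.$$
The optimal constant in the corresponding Hardy inequality is $(13/2)^2<46$, so this is negative for suitable $\phi$.
\end{proof}

\appendix
\section{Minimal submanifolds with prescribed second fundamental form}\label{app: exist}

\begin{theorem}\label{thm: jet}
Let $(N,h)$ be a Riemannian manifold, $y\in N$, $V\subset T_yN$ a subspace, and $\beta\colon V\times V\to V^\perp$ symmetric, bilinear and trace-free. Then there is a minimal submanifold $B$ through $y$ with $T_yB=V$ and $\II_B(y)=\beta$.
\end{theorem}

The case $\beta=0$ is contained in the proof in the appendix of \cite{Rie26}, which follows an argument of Fuglede for harmonic functions \cite[Lemma A.1.1]{BW03}. We add a quadratic term to that proof.

\begin{proof}
Use normal coordinates $z\in V\oplus V^\perp$ at $y$, and let $h_\epsilon$ be the metric with coefficients $h_{ij}(\epsilon z)$. Fix $\alpha\in(0,1)$ and consider maps from the closed unit ball of $V$ to $V^\perp$. Let $E_1$ be the Banach space of such maps of class $C^{2,\alpha}$ whose $2$-jet at $0$ vanishes. Let $E_2$ be the space of those of class $C^{0,\alpha}$ that vanish at $0$.

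For small $(\epsilon,F)\in\R\times E_1$ let $H(\epsilon,F)$ be the $V^\perp$-component of the mean curvature vector, with respect to $h_\epsilon$, of the graph of
$$v\mapsto\tfrac\epsilon2\,\beta(v,v)+F(v).$$
The tangent spaces of this graph are close to $V$, so it is minimal exactly when $H(\epsilon,F)=0$. The Christoffel symbols of $h_\epsilon$ vanish at $0$, so the second fundamental form of the graph at $0$ is $\epsilon\beta$. As $\beta$ is trace-free, $H(\epsilon,F)\in E_2$.

The map $H$ is continuously differentiable, $H(0,0)=0$, and its derivative with respect to $F$ at $(0,0)$ is $\Delta\colon E_1\to E_2$. This operator has a bounded right inverse. Given $f\in E_2$, solve $\Delta F=f$ with zero boundary values and subtract the second order Taylor polynomial of the solution at $0$, which is harmonic because $f(0)=0$.

The implicit function theorem now provides a solution of $H(\epsilon,F)=0$ for some $\epsilon>0$, and it is smooth by elliptic regularity. The image of the graph under $z\mapsto\epsilon z$ is minimal for $h$, is tangent to $V$ at $y$, and has second fundamental form $\beta$ there.
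\end{proof}

\end{document}
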